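\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Large deviations for quadratic maps]{Large deviations for Benedicks-Carleson quadratic maps: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Takahasi stated a level 2 large deviation principle for the absolutely continuous invariant measure of every quadratic map satisfying four conditions of Benedicks-Carleson type. We show that this statement is false for some Misiurewicz parameters, and we give a short proof of it for all the parameters for which it is true. These are characterized by a condition on the critical orbit, and they include almost every parameter satisfying the four conditions. The proof cuts the interval into as many pieces as possible that each cover it after $n$ iterations. It uses no towers, no hyperbolic horseshoes and no Pesin theory.
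\end{abstract}
\maketitle

\section{Introduction}

Consider $f=f_a\colon x\mapsto 1-ax^2$ on $X=[-1,1]$, where $1<a\leq2$. Put
\[c_k=f^{k+1}0,\qquad D_k=|Df^k(c_0)|,\qquad Y=[c_1,c_0]=fX.\]
For a positive measure set of parameters, $f$ has an absolutely continuous invariant probability measure (acip) $\mu$ \cite{BC85,BC91,Jak81}, and the empirical measures $\delta_x^n=(1/n)\sum_{i=0}^{n-1}\delta_{f^ix}$ of almost every point converge to it. Chung and Takahasi \cite{CT12} studied the large deviations from this convergence under the following conditions, in which $\lambda=\frac9{10}\log2$ and $\alpha=\frac1{100}$:
\begin{itemize}
\item[(A1)] $a$ is close enough to $2$;
\item[(A2)] $D_n\geq e^{\lambda n}$ for all $n\geq0$;
\item[(A3)] $|f^n0|\geq e^{-\alpha\sqrt n}$ for all $n\geq1$;
\item[(A4)] $f\colon Y\to Y$ is topologically mixing.
\end{itemize}
They hold together on a set of parameters of positive measure (see \cite[Sect. 1]{CT12}). We write $|\cdot|$ for Lebesgue measure. We take the following facts about $\mu$ from the literature. Under (A2) and (A4) the acip exists, is unique and ergodic, and for some $C_0>0$,
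\begin{equation}\label{acip}
C_0^{-1}|A|\leq\mu(A)\leq C_0|A|^{1/2}\quad\text{for every Borel set }A\subset Y.
\end{equation}
The lower bound is in \cite{Kel90,Now93,You92}, and the rest is the theorem of Nowicki and van Strien \cite{NvS91}.

Let $\mathcal M$ be the space of Borel probability measures on $X$ with the weak topology, and $\mathcal M_f$ the closed subset of invariant ones. These are all carried by $Y$. For $\nu\in\mathcal M_f$ let $h(\nu)$ be the entropy, $\chi(\nu)=\int\log|Df|\,d\nu$ the Lyapunov exponent, and $F(\nu)=h(\nu)-\chi(\nu)$. Set $F=-\infty$ off $\mathcal M_f$, and
\[I(\nu)=-\inf_{\mathcal G}\sup_{\mathcal G}F,\]
where $\mathcal G$ ranges over the neighborhoods of $\nu$. We say that a finite measure $\mathfrak m$ on $Y$ satisfies the \emph{large deviation principle} (LDP) if
\begin{align}
\varliminf_{n\to\infty}\frac1n\log\mathfrak m\{x\colon\delta_x^n\in\mathcal G\}&\geq-\inf_{\mathcal G}I\quad\text{for every open }\mathcal G\subset\mathcal M,\label{low}\\
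\varlimsup_{n\to\infty}\frac1n\log\mathfrak m\{x\colon\delta_x^n\in\mathcal K\}&\leq-\inf_{\mathcal K}I\quad\text{for every closed }\mathcal K\subset\mathcal M.\label{up}
\end{align}

The main theorem of \cite{CT12} asserts that (A1)--(A4) imply the LDP for $\mu$. \emph{We do not prove this assertion in full, because it is false} (Theorem B below). We prove it in every case in which it holds. For $\varphi\in C(X)$ write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$ and $\nu(\varphi)=\int\varphi\,d\nu$, and define
\begin{gather*}
P(\varphi)=\sup_{\nu\in\mathcal M_f}\bigl(F(\nu)+\nu(\varphi)\bigr),\\
q_{k,m}=e^{S_m\varphi(c_k)}D_{k+m}^{-1/2},\qquad Q(\varphi)=\varlimsup_{m\to\infty}\ \sup_{k\geq0}\ \frac1m\log q_{k,m}.
\end{gather*}
The number $q_{k,m}$ measures the contribution to $\mu(e^{S_m\varphi})$ of the points that passed near $0$ exactly $k+1$ steps earlier, and that follow the critical orbit for $m$ more steps. The missing hypothesis is:
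\begin{itemize}
\item[(A5)] $Q(\varphi)\leq P(\varphi)$ for all $\varphi\in C(X)$.
\end{itemize}

\begin{thmA}
Assume {\rm (A2)--(A4)}. Then $\mu$ satisfies \eqref{low}, and it satisfies \eqref{up} if and only if {\rm (A5)} holds. Condition {\rm (A5)} holds whenever the sequence $\delta_0^n$ converges.
\end{thmA}

Avila and Moreira \cite[Theorem B]{AM05} proved that $\delta_0^n$ converges to the acip for almost every parameter without an attracting cycle. So the result announced in \cite{CT12} survives after a null set of parameters is removed.

\begin{cor}
The LDP holds for $\mu$ at Lebesgue almost every parameter satisfying {\rm (A2)--(A4)}, and hence on a set of parameters of positive measure.
\end{cor}

\begin{thmB}
There are parameters $a<2$ arbitrarily close to $2$ which satisfy {\rm (A2)--(A4)} and for which $\mu$ does not satisfy \eqref{up}. In fact, for the closed set $\mathcal K=\{\nu\in\mathcal M\colon\nu([-1,0))=0\}$,
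\[\varlimsup_{n\to\infty}\frac1n\log\mu\{x\colon\delta_x^n\in\mathcal K\}\geq-\frac34\log2>-\frac9{10}\log2\geq-\inf_{\mathcal K}I.\]
\end{thmB}

The first step toward Theorem A is a short proof of the following known result.

\begin{thmC}
Assume {\rm (A4)}. Then Lebesgue measure on $Y$ satisfies the LDP.
\end{thmC}

Before \cite{CT12}, the large deviation estimates for $\mu$ were local ones, such as those of \cite{KN92}. The LDP for Lebesgue measure was obtained for Benedicks-Carleson maps in \cite{CT14}, by means of towers. Chung, Rivera-Letelier and Takahasi \cite{CRT19} then proved it for all topologically exact interval maps with H\"older derivative and non-flat critical points. Their theorem contains Theorem C, and their proof is the simplest earlier one that we know. It does not treat $\mu$. Indeed they ask in \cite[Sect. 1.2]{CRT19} whether the LDP for $\mu$ holds for every Collet-Eckmann quadratic map, and Theorem B shows that it does not. A failure of a different kind, for Lebesgue measure and a non-transitive bimodal map, was found by Takahasi and Tsujii \cite{TT}.

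As in \cite{Chu11,CRT19,CT12}, we obtain the upper bound from an invariant measure on a horseshoe. In those papers the branches of the horseshoe are diffeomorphisms with controlled distortion. Most of the work goes into producing such branches, by inducing in \cite{CT12} and by the Uniform Scale Lemma in \cite{CRT19}. Our observation is that this is unnecessary. To bound $h-\chi$ from below one needs only covering relations and an \emph{upper} bound on the derivative, so the branches may fold. The required bound, Lemma \ref{key}(b), is an elementary relative of the sub-exponential distortion bounds of \cite[Sect. 3]{CRT19}. The same branches give the lower bound, through the classical method of concatenating orbit segments (see \cite{EKW94,You90}). This replaces the Katok-Pesin theory and the ergodic decomposition used in \cite{CRT19}.

Theorems A and C are consequences of the next statement. Put $Z_n=Z_n(\varphi)=\int_Ye^{S_n\varphi}dx$.

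\begin{prop}
Assume {\rm (A4)}, and let $\varphi\in C(X)$.
\begin{itemize}
\item[(a)] If $\mathcal G\subset\mathcal M$ is open and $\nu\in\mathcal G\cap\mathcal M_f$, then
\[\varliminf_{n\to\infty}\frac1n\log|\{x\in Y\colon\delta_x^n\in\mathcal G\}|\geq F(\nu).\]
\item[(b)] $\varlimsup_{n}\frac1n\log Z_n\leq P(\varphi)$.
\item[(c)] Assume also {\rm (A2)} and {\rm (A3)}. Then $\varlimsup_n\frac1n\log\mu(e^{S_n\varphi})\leq P(\varphi)$ if and only if $Q(\varphi)\leq P(\varphi)$. Both inequalities hold if $\delta_0^n$ converges.
\end{itemize}
\end{prop}

Here is the deduction, which is standard. Part (a) with $\mathcal G=\mathcal M$ shows that $F\leq0$, so $F$ is finite on $\mathcal M_f$. Since $\sup_{\mathcal G}F\geq-\inf_{\mathcal G}I$ for open $\mathcal G$, part (a) gives \eqref{low} for Lebesgue measure, and then for $\mu$ by \eqref{acip}. In view of (b) and (c), it remains to see that \eqref{up} is equivalent to
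\begin{equation}\label{moment}
\varlimsup_{n\to\infty}\frac1n\log\mathfrak m(e^{S_n\varphi})\leq P(\varphi)\quad\text{for all }\varphi\in C(X).
\end{equation}
Since $h$ and $\chi$ are affine, $F$ is concave, and so $I$ is convex and lower semi-continuous. Regularizing $F$ does not change $P$, that is, $P(\varphi)=\sup_\nu(\nu(\varphi)-I(\nu))$. Hence \eqref{up} implies \eqref{moment}, as one sees by covering $\mathcal M$ with finitely many closed sets $\{\nu\colon s\leq\nu(\varphi)\leq s+\varepsilon\}$. Conversely, convex duality \cite[Lemma 4.5.8]{DZ} gives $I(\nu)=\sup_\varphi(\nu(\varphi)-P(\varphi))$. So if $t<\inf_{\mathcal K}I$, the compact set $\mathcal K$ is covered by finitely many open sets $\{\nu\colon\nu(\varphi)>P(\varphi)+t\}$. By \eqref{moment} and Chebyshev's inequality, the points $x$ with $\delta_x^n$ in such a set have measure at most $e^{-nt+o(n)}$. This proves \eqref{up}.

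Three sections follow. Sect. 2 contains the estimates, and Sect. 3 the proof of the proposition. Parts (a) and (b), and so Theorem C, need only Sects. \ref{cover}, \ref{partition}, \ref{concat} and \ref{horse}. In Sect. 4 we prove Theorem B, using only Lemma \ref{exact} and the lower bound in \eqref{acip}.

\section{Basic estimates and constructions}

We assume (A4) in Sects. 2 and 3. From Sect. \ref{density} to the end of this section we also assume (A2) and (A3).

\subsection{Covering the core}\label{cover}
Let $\mathcal A_n$ be the partition of $Y$ according to which of the points $x,fx,\ldots,f^{n-1}x$ are negative. Its elements are intervals. We denote its entropy by $H_\nu(\mathcal A_n)$.

\begin{lemma}\label{exact}
For each $\eta>0$ there is $N(\eta)$ such that $f^nJ=Y$ for every interval $J\subset Y$ with $|J|\geq\eta$ and every $n\geq N(\eta)$. Moreover, $0$ is not periodic, the elements of $\mathcal A_n$ shrink uniformly as $n\to\infty$, and $H_\nu(\mathcal A_n)\geq nh(\nu)$ for all $\nu\in\mathcal M_f$ and $n\geq1$.
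\end{lemma}

\begin{proof}
Every such $J$ contains a member of a fixed finite family of open intervals. By (A4), for all large $n$ the $f^n$-image of each member meets both sides of $0$, and so contains $0$. Hence for all large $n$ it contains both $f0$ and $f^20$, and equals $Y$.

If $0$ were periodic, an iterate of $f$ would map a small interval around $0$ into itself, which is now impossible. If $n>N(\eta)$, no element of $\mathcal A_n$ is mapped onto $Y$ by $f^{N(\eta)}$, so all elements are shorter than $\eta$. Thus $\mathcal A_1$ is a generator, and $h(\nu)=\inf_nH_\nu(\mathcal A_n)/n$.
\end{proof}

\subsection{Construction of a partition}\label{partition}
Cut $Y$ into closed intervals $W$, with disjoint interiors, such that $f^nW=Y$. The trivial cutting $\{Y\}$ has this property, and every piece has length at least $4^{-n}|Y|$. So we can fix a cutting $\mathcal W_n$ with the \emph{largest possible number of pieces}. The map $f^n$ need not be monotone on the pieces. For $W\in\mathcal W_n$ put $\Lambda_W=\max_W|Df^n|$.

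\begin{lemma}\label{key}
Let $\varepsilon>0$ and $\varphi\in C(X)$. For all large $n$ and every $W\in\mathcal W_n$:
\begin{itemize}
\item[(a)] $|S_n\varphi(x)-S_n\varphi(y)|\leq\varepsilon n$ for all $x,y\in W$;
\item[(b)] $\Lambda_W\leq e^{\varepsilon n}/|W|$;
\item[(c)] $W$ meets at most $e^{\varepsilon n}$ elements of $\mathcal A_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $\eta>0$,
\begin{equation}\label{small}
|f^iW|<2\eta\quad\text{for }0\leq i\leq n-N(\eta).
\end{equation}
Otherwise, take two points of $W$ that $f^i$ sends to the ends of $f^iW$, and cut $W$ at a point between them that is sent to the midpoint. By Lemma \ref{exact}, $f^n$ maps both parts onto $Y$, contrary to maximality. Part (a) follows from \eqref{small} and the uniform continuity of $\varphi$.

Let $\theta\in(0,1)$. As $0$ is not periodic, there is $r>0$ such that any two visits of an orbit to $[-r,r]$ are more than $1/\theta$ steps apart. Fix $x\in W$, and call $i\in\{0,\ldots,n-1\}$ \emph{good} if $|f^ix|>r$ and $|f^iW|<\theta r$. By \eqref{small}, at most $\theta n+1+N(\theta r/2)$ indices are not good, and this is at most $2\theta n$ for large $n$. For good $i$ we have $0\notin f^iW$. Hence $W$ meets at most $2^{2\theta n}$ elements of $\mathcal A_n$.

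For a closed interval $J$, put $b=\max_{y\in J}|y|$ and $\kappa(J)=|J|\max_J|Df|/|fJ|$. Then
\[\kappa(J)=\frac{2|J|}{b}\leq4\ \text{ if }0\in J,\qquad\kappa(J)=\frac{2b}{2b-|J|}\leq1+\frac{|J|}b\leq2\ \text{ if }0\notin J.\]
So $\kappa(f^iW)\leq4$ for all $i$, and $\kappa(f^iW)\leq1+\theta$ for good $i$. By the chain rule,
\[|W|\Lambda_W\leq|f^nW|\prod_{i=0}^{n-1}\kappa(f^iW)\leq2(1+\theta)^n4^{2\theta n}.\]
Taking $\theta$ small gives (b) and (c).
\end{proof}

\subsection{Spikes of the density}\label{density}
Bounds of the following type go back to \cite{Now93,You92}; see also \cite{Rue09}. We include a proof of the form we need.

\begin{lemma}\label{spike}
Almost everywhere on $Y$,
\[\frac{d\mu}{dy}\leq8C_0^2\sum_{k=0}^\infty\bigl(D_k|y-c_k|\bigr)^{-1/2}.\]
\end{lemma}

\begin{proof}
Let $g$ be an inverse branch of an iterate of $f$, defined on the open interval between two points $c$ and $2y-c$. As $f$ has negative Schwarzian derivative, $u=|Dg|^{-1/2}$ is positive and concave. If $c,s,t,y$ lie in this order (with $t=y$ allowed), concavity gives $u(t)\geq u(s)/2$, that is,
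\begin{equation}\label{koebe}
|Dg(t)|\leq4|Dg(s)|.
\end{equation}

Let $n\geq1$, and let $y$ be a point off the critical orbit. The image under $f^n$ of Lebesgue measure on $[0,1]$ has density $\sum_x|Df^n(x)|^{-1}$ at $y$, where $x$ runs over the $f^n$-preimages of $y$ in $(0,1)$. Given such an $x$, let $T$ be the component of $(0,1)\setminus\{Df^n=0\}$ containing it. Let $z$ be an endpoint of $T$ whose $f^n$-image is nearest to $y$, and $V$ the interval between $z$ and $x$. Either $z\in\{0,1\}$ or $Df^n(z)=0$. In both cases $f^{n-k}z=c_0$ for some $0\leq k\leq n$, and so $f^nz=c_k$. We choose one such $k$ for each $x$, and put $d_k=|y-c_k|$.

Apply \eqref{koebe} with $c=c_k$, first to the inverse of $f^n|T$ with $t=y$, and then to the inverse of $f^k|f^{n-k}T$ with $s\to c_k$. This gives
\[|Df^n(x)|^{-1}\leq4|V|/d_k\qquad\text{and}\qquad f^{n-k}V\subset[1-4d_k/D_k,1].\]
The intervals $V$ belonging to different $x$ have disjoint interiors. By \eqref{acip} and the invariance of $\mu$, those with a given $k$ have total length at most
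\[C_0\,\mu([1-4d_k/D_k,1])\leq2C_0^2(d_k/D_k)^{1/2}.\]
Summing over $k$ shows that the image measure obeys the stated bound, which is integrable by (A2). By ergodicity and \eqref{acip}, the Ces\`aro averages of these image measures converge weakly to $\mu$. Hence $\mu$ obeys the bound too.
\end{proof}

\subsection{Following the critical orbit}\label{follow}
Fix an integer $L\geq1$. For large $n$ put
\[\sigma=e^{-n^{2/3}},\qquad r_{k,m}=\sigma\Big/\max_{0\leq i\leq m}|Df^i(c_k)|.\]
Part (a) below is a standard distortion estimate; compare \cite[Lemma 2.1]{CT12}.

\begin{lemma}\label{dist}
The following hold for all large $n$.
\begin{itemize}
\item[(a)] If $k+m\leq(L+1)n$, $x\in Y$ and $|x-c_k|\leq r_{k,m}$, then for $0\leq i\leq m$,
\[\frac12\leq\frac{Df^i(x)}{Df^i(c_k)}\leq2\qquad\text{and}\qquad|f^ix-c_{k+i}|\leq2\sigma.\]
\item[(b)] If $i\leq j\leq(L+1)n$, then $D_i\leq2C_0^4\sigma^{-1}D_j$.
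\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) by induction on $i$, for all such $x$ at once. The first estimate for $i$ implies the second for $i$, by the mean value theorem. By (A3) we have $|c_j|\geq4(L+1)n\sigma$ for all $j\leq(L+1)n$, if $n$ is large. So if the second estimate holds up to $i<m$, each factor of
\[\frac{Df^{i+1}(x)}{Df^{i+1}(c_k)}=\prod_{j=0}^{i}\frac{f^jx}{c_{k+j}}\]
is within $1/(2m)$ of $1$. The product then lies in $[1/2,2]$.

For (b) we may assume that $D_i=\max_{t\leq j}D_t$, so that $r_{i,j-i}=\sigma$. Let $J\subset Y$ be an interval of length $\sigma$ containing $c_i$. By \eqref{acip}, the invariance of $\mu$, and (a),
\[\sigma\leq C_0\,\mu(J)\leq C_0\,\mu(f^{j-i}J)\leq C_0^2(2\sigma D_j/D_i)^{1/2}.\qedhere\]
\end{proof}

\section{Proof of the proposition}

Parts (a), (b) and (c) are proved in Sects. \ref{concat}, \ref{horse} and \ref{transfer} respectively.

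\subsection{Concatenation of pieces}\label{concat}
Choose a continuous map $\Phi\colon X\to\mathbb R^d$ such that $\mathcal G\supset\{\xi\colon\|\xi(\Phi)-\nu(\Phi)\|<4\varepsilon\}$ for all small $\varepsilon>0$, and fix such an $\varepsilon$. Let $R>0$ and $\psi=\max\{\log|Df|,-R\}$. Fix $n$ so large that Lemma \ref{key}(a) holds for $\Phi$ and $\psi$, and Lemma \ref{key}(c) holds.

Pick a point $x_W$ in each $W\in\mathcal W_n$. Let $p_W=\nu(W)$, where each common endpoint is counted in only one of its two intervals. By Lemma \ref{key}(a) and the invariance of $\nu$,
\[\Bigl\|\sum_Wp_WS_n\Phi(x_W)-n\nu(\Phi)\Bigr\|\leq\varepsilon n,\qquad\sum_Wp_W\log\Lambda_W\leq n(\nu(\psi)+\varepsilon).\]
By Lemma \ref{key}(c) and Lemma \ref{exact},
\[-\sum_Wp_W\log p_W\geq H_\nu(\mathcal A_n)-\varepsilon n\geq n(h(\nu)-\varepsilon).\]
Give the word $w=(W_0,\ldots,W_{k-1})$ the probability $p(w)=\prod_jp_{W_j}$. By the weak law of large numbers, for all large $k$ the words satisfying both
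\[\Bigl\|\sum_jS_n\Phi(x_{W_j})-kn\nu(\Phi)\Bigr\|\leq2\varepsilon kn\quad\text{and}\quad p(w)\prod_j\Lambda_{W_j}\leq e^{kn(\nu(\psi)-h(\nu)+3\varepsilon)}\]
have total probability at least $1/2$. For such a word let
\[E_w=\{x\in Y\colon f^{jn}x\in W_j\text{ for }0\leq j<k\}.\]
Since $f^nW_j=Y$ for every $j$, we have $f^{kn}E_w=Y$. Therefore
\[|E_w|\geq|Y|\prod_j\Lambda_{W_j}^{-1}\geq|Y|\,p(w)\,e^{kn(h(\nu)-\nu(\psi)-3\varepsilon)}.\]
On $E_w$ we have $\|S_{kn}\Phi-kn\nu(\Phi)\|\leq3\varepsilon kn$. So for large $k$, $\delta_x^t\in\mathcal G$ whenever $x\in E_w$ and $kn\leq t<(k+1)n$. Different sets $E_w$ have finite intersections. Summing over $w$, we find that the lower limit in (a) is at least $h(\nu)-\nu(\psi)-3\varepsilon$. Let $\varepsilon\to0$ and $R\to\infty$. \qed

\subsection{Construction of a measure on a folded horseshoe}\label{horse}
Let $\varepsilon>0$ and let $n$ be large. For $W\in\mathcal W_n$ put $z_W=|W|\exp(\max_WS_n\varphi)$, so that $\sum_Wz_W\geq Z_n$. Number the pieces from left to right, and keep either the even or the odd ones. In this way we get a family $\mathcal V$ of pairwise disjoint pieces with
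\[z:=\sum_{W\in\mathcal V}z_W\geq Z_n/2.\]

Let $H$ be the compact set of points whose $f^n$-orbit stays in $\bigcup_{W\in\mathcal V}W$. The itinerary map from $H$ to the full shift $\mathcal V^{\mathbb N}$ is continuous, and it is onto because $f^nW=Y$ for every $W$. Consider the Bernoulli measure with weights $p_W=z_W/z$. Take a point of $H$ whose itinerary is generic for it, and let $\xi$ be a limit point of the empirical measures of this point under $f^n$. Then $\xi$ is $f^n$-invariant and projects to the Bernoulli measure. In particular $\xi(W)=p_W$.

The measure $\nu=(1/n)\sum_{i=0}^{n-1}f^i_*\xi$ belongs to $\mathcal M_f$. Since entropy does not increase under factor maps, and by Lemma \ref{key}(b) and (a),
\begin{align*}
nh(\nu)&=h(f^n,\xi)\geq-\sum p_W\log p_W,\\
-n\chi(\nu)&=-\xi(\log|Df^n|)\geq\sum p_W\log|W|-\varepsilon n,\\
n\nu(\varphi)&=\xi(S_n\varphi)\geq\sum p_W\max_WS_n\varphi-\varepsilon n,
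\end{align*}
where the sums run over $\mathcal V$. Adding these gives
\[nP(\varphi)\geq\sum p_W\log\frac{z_W}{p_W}-2\varepsilon n=\log z-2\varepsilon n\geq\log\frac{Z_n}2-2\varepsilon n.\]
This proves (b). \qed

\subsection{From Lebesgue measure to the acip}\label{transfer}
Write $P=P(\varphi)$, $Q=Q(\varphi)$ and $\|\varphi\|=\max|\varphi|$. Choose the integer $L\geq1$ of Sect. \ref{follow} so that $\|\varphi\|-\lambda L/2\leq P$. By (A2),
\begin{equation}\label{tail}
\sup_{k>Ln}q_{k,n}\leq e^{nP}\qquad\text{and}\qquad e^{n\|\varphi\|}\sum_{k>Ln}D_k^{-1/2}=O(e^{nP}).
\end{equation}
So only the indices $k\leq Ln$ will matter. All terms $o(n)$ below are uniform in $k\leq Ln$ and $m\leq n$. Note that $\sigma^{-1}=e^{o(n)}$.

\smallskip
\noindent\emph{Necessity of $Q\leq P$.} The points $x\geq0$ with $|fx-c_0|=ax^2\leq r_{0,k+n}$ form an interval. By Lemma \ref{dist}(b) its length is at least $e^{-o(n)}D_{k+n}^{-1/2}$. By Lemma \ref{dist}(a) we have $S_n\varphi(f^{k+1}x)\geq S_n\varphi(c_k)-o(n)$ on it. Hence
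\begin{equation}\label{nec}
q_{k,n}\leq e^{o(n)}\int_Ye^{S_n\varphi\circ f^{k+1}}dx.
\end{equation}
By \eqref{acip} and the invariance of $\mu$, the integral is at most $C_0\,\mu(e^{S_n\varphi})$. Together with \eqref{tail}, this shows that $\varlimsup_n\frac1n\log\mu(e^{S_n\varphi})\leq P$ implies $Q\leq P$.

\smallskip
\noindent\emph{Sufficiency of $Q\leq P$.} If $Q\leq P$, then by part (b) both $q_{k,m}$ and $Z_m$ are at most $e^{mP+o(n)}$ for $0\leq m\leq n$. By Lemma \ref{spike} and \eqref{tail}, it is enough to show for $k\leq Ln$ that
\[D_k^{-1/2}\int_Ye^{S_n\varphi(x)}|x-c_k|^{-1/2}dx\leq e^{nP+o(n)}.\]
We split $Y$ by the nested intervals $B_m=\{x\in Y\colon|x-c_k|\leq r_{k,m}\}$, $0\leq m\leq n$. By Lemma \ref{dist}(a), $S_m\varphi\leq S_m\varphi(c_k)+o(n)$ on $B_m$.
\begin{itemize}
\item The set $Y\setminus B_0$ contributes at most $\sigma^{-1/2}Z_n$.
\item Since $r_{k,n}\leq D_k/D_{k+n}$, the set $B_n$ contributes at most $e^{o(n)}q_{k,n}$.
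\item Suppose that $B_m\setminus B_{m+1}$ is nonempty. Then $r_{k,m+1}<r_{k,m}$, so on this set
\[|x-c_k|>r_{k,m+1}=\frac{\sigma}{|Df^{m+1}(c_k)|}\geq\frac{\sigma D_k}{4D_{k+m}}.\]
Substitute $y=f^mx$. By Lemma \ref{dist}(a) this is injective on $B_m$, and $dx\leq2(D_k/D_{k+m})\,dy$. Hence $B_m\setminus B_{m+1}$ contributes at most $e^{o(n)}q_{k,m}Z_{n-m}$.
\end{itemize}
Each of these $n+2$ contributions is at most $e^{nP+o(n)}$, as required.

\smallskip
\noindent\emph{The case where $\delta_0^n$ converges.} In this case
\[S_n\varphi(c_k)=S_{k+n}\varphi(c_0)-S_k\varphi(c_0)=S_n\varphi(c_0)+o(n)\quad\text{for }k\leq Ln.\]
By Lemma \ref{dist}(b), and then by \eqref{nec} with $k=0$,
\[q_{k,n}\leq e^{o(n)}q_{0,n}\leq e^{o(n)}Z_{n+1}.\]
Now part (b) and \eqref{tail} give $Q\leq P$. This completes the proof of the proposition. \qed

\section{Construction of a counterexample}

We prove Theorem B by choosing a critical orbit which, for infinitely many $k$, stays near the positive fixed point from time $k$ to time $3k$. These stays are long enough to put extra $\mu$-mass near the fixed point, but too short to affect the value of $I$ at its Dirac measure. Prescribing the kneading sequence in order to obtain unusual statistics is an idea of Hofbauer and Keller \cite{HK90}.

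\subsection{Choice of the parameter}
For $1<a<2$ let $\beta>1$ solve $a\beta^2=\beta+1$, so that $-\beta$ is the negative fixed point of the polynomial $f$. Put $w(x)=\sqrt{\beta^2-x^2}$. This adapts the usual metric for $a=2$. From $w(fx)^2=a(\beta-1+ax^2)w(x)^2$ we get
\[\tau(x):=|Df(x)|\frac{w(x)}{w(fx)}=2\sqrt{\frac{ax^2}{ax^2+\beta-1}}\leq2.\]
Since $w(1)\leq w\leq\beta$ on $X$, it follows that
\begin{equation}\label{metric}
D_n\geq\prod_{i=0}^{n-1}\tau(c_i)\qquad\text{and}\qquad|Df^n|\leq\frac{\beta}{w(1)}\,2^n\ \text{ on }X.
\end{equation}
Take any $a_0<2$ so close to $2$ that the following hold for all $a\in(a_0,2)$:
\begin{itemize}
\item[(i)] $\tau(x)\geq e^\lambda$ for $|x|\geq1/6$;
\item[(ii)] $|f^n0|\geq e^{-\alpha\sqrt n}$ for the finitely many $n\geq1$ with $e^{-\alpha\sqrt n}>1/6$;
\item[(iii)] if $|x|\leq1/6$, then $fx,f^2x,f^3x$ have the signs $+,-,-$;
\item[(iv)] $f^6[0,1/6]=Y$.
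\end{itemize}
This is possible. For (i), $\beta\to1$ as $a\to2$. For (ii), $|f_2^n0|=1$. For (iii), the first four $f_2$-images of $[0,1/6]$ are approximately $[0.944,1]$, $[-1,-0.784]$, $[-1,-0.229]$ and $[-1,0.895]$. For $a$ near $2$ the fourth image therefore contains $[0,3/4]$ and the fifth contains $[0,1]$, which gives (iv).

Let $\ell\geq3$ be odd. Define a sequence of signs by $s_0=+$, $s_1=\cdots=s_\ell=-$, and, for $i>\ell$,
\[s_i=-\quad\text{if and only if}\quad i\text{ is odd and }3\cdot4^j\leq i<4^{j+1}\text{ for some }j.\]
The word $+--$ occurs in $s$ only at the beginning. In the kneading order this word is larger than $-$, $++$ and $+-+$, so $s$ is larger than all its shifts.

We use the intermediate value theorem for kneading sequences \cite[Theorem III.1.4]{CE80}: a shift-maximal sequence lying strictly between the kneading sequences of $f_{a_0}$ and $f_2$ is the kneading sequence of $f_a$ for some $a\in(a_0,2)$. The sequence of $f_2$ is $+---\cdots$, which is larger than $s$. For $f_{a_0}$ we have $f_{a_0}x>x$ on $[1-a_0,0]$, so the initial run of minus signs is finite, and the sequence is smaller than $s$ if $\ell$ is large. We fix such an $\ell$, and a parameter $a\in(a_0,2)$ for which $c_i$ has the sign $s_i$ for every $i\geq0$.

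\begin{lemma}\label{param}
The map $f=f_a$ satisfies {\rm (A2)--(A4)}, and $|c_i|>1/6$ for all $i\geq0$.
\end{lemma}

\begin{proof}
If $|c_i|\leq1/6$, then by (iii) the word $+--$ would occur in $s$ at the place $i+1$. So $|c_i|>1/6$. Now (ii) gives (A3), while (i) and \eqref{metric} give (A2).

An attracting or neutral cycle of a quadratic map attracts the critical point, so by (A2) there is none. Quadratic maps have no wandering intervals, and hence every non-degenerate interval has an iterate containing $0$ (see \cite{Guc79} or \cite[Chap. II]{MS93} for these facts). Applying this twice, we see that some iterate of the interval contains both $0$ and a point $c_i$. That iterate contains $[0,1/6]$ or $[-1/6,0]$, so by (iv) a further iterate equals $Y$. This proves (A4).
\end{proof}

By \eqref{metric}, $|f^{i+1}x-c_i|\leq a\beta w(1)^{-1}2^ix^2$. So by Lemma \ref{param} there is $\gamma\in(0,1)$ with the following property:
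\begin{equation}\label{shadow}
\begin{gathered}
\text{if }|x|\leq\gamma2^{-m/2}\text{ and }0\leq i\leq m,\\
\text{then }f^{i+1}x\text{ has the sign }s_i\text{ and }|f^{i+1}x|>1/12.
\end{gathered}
\end{equation}

\subsection{Lower estimate of the probability}
Let $k=4^j>\ell$ and $n=2k$. Then $s_i=+$ for $k\leq i<3k$. By \eqref{shadow}, $f^{k+1}$ maps $[0,\gamma2^{-3k/2}]$ into the set
\[\{x\colon f^ix\geq0\text{ for }0\leq i<n\}=\{x\colon\delta_x^n\in\mathcal K\}.\]
By the invariance of $\mu$ and \eqref{acip}, this set has $\mu$-measure at least $C_0^{-1}\gamma2^{-3n/4}$. This is the first inequality of Theorem B.

\subsection{Lower estimate of the rate function}
Let $x_*\geq1/2$ be the positive fixed point. By Lemma \ref{exact} it is the only point whose orbit stays in $[0,1]$. So $\delta_{x_*}$ is the only invariant measure in $\mathcal K$. Since $I=\infty$ off $\mathcal M_f$, it remains to show that $I(\delta_{x_*})\geq\lambda$. For $\nu\in\mathcal M_f$ put $\theta(\nu)=\nu([-1,0))$.

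\begin{lemma}\label{kac}
There is $r\in(0,1/12)$ such that for every $\nu\in\mathcal M_f$,
\[\int_{[-r,r]}\log\frac1{|x|}\,d\nu\leq32\,\theta(\nu).\]
\end{lemma}

\begin{proof}
Let $B=[-1/12,1/12]$. For $i\geq1$ let $U_i$ be the set of $x\in B$ such that $fx,\ldots,f^ix\notin B$ and $f^ix<0$. For each $n$, the sets $f^{-(n-i)}U_i$, $1\leq i\leq n$, are disjoint subsets of $f^{-n}[-1,0)$. Hence $\sum_i\nu(U_i)\leq\theta(\nu)$. It now suffices to show that each $x$ close to $0$ lies in at least $\frac1{32}\log(1/|x|)$ of the sets $U_i$.

The point $0$ lies in infinitely many of them. For $x\neq0$ let $m$ be the largest integer with $|x|\leq\gamma2^{-m/2}$. If $|x|$ is small, then $m\geq\log(1/|x|)$. Choose $j$ with $4^{j+1}\leq m<4^{j+2}$. The range $3\cdot4^j\leq i<4^{j+1}$ contains $4^j/2>m/32$ indices with $s_i=-$. By \eqref{shadow}, $x\in U_{i+1}$ for each of them.
\end{proof}

Let $\nu\to\delta_{x_*}$ in $\mathcal M_f$. Then $\theta(\nu)\to0$, and so $h(\nu)\leq H_\nu(\mathcal A_1)\to0$. By Lemma \ref{kac},
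\[\chi(\nu)\geq\int\log\bigl(2a\max\{|x|,r\}\bigr)\,d\nu-32\,\theta(\nu).\]
The integrand is continuous, so the right-hand side tends to $\log|Df(x_*)|=\log\tau(x_*)$, which is at least $\lambda$ by (i). Thus $\varlimsup_{\nu\to\delta_{x_*}}F(\nu)\leq-\lambda$, that is, $I(\delta_{x_*})\geq\frac9{10}\log2$. This completes the proof of Theorem B. \qed

\begin{remark}
The gap in \cite{CT12} can be located as follows; we refer to the arXiv version. In Sects. 3.1--3.3 there, $\mu$ is represented on a tower whose base points satisfy $|f^lx|\geq\delta e^{-\varepsilon l}$ for all large $l$. The $l$-th floor is claimed to have measure $O(e^{-\lambda l/10})$, at a rate independent of $\varepsilon$, and this is used to discard the floors above $30n$. But for small $r$, only the floors with $l\geq\varepsilon^{-1}\log(\delta/r)$ project into $(-r,r)$. The claim would therefore give $\mu((-r,r))=O(r^{\lambda/(10\varepsilon)})$, which contradicts \eqref{acip} when $\varepsilon<\lambda/10$.
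\end{remark}

\end{document}
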